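\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\To}{\longrightarrow}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
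\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Imm}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bfseries t-structures on the derived category\\ of a singular curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\parbox{110mm}{\small\hspace*{1em}
We prove that for an integral projective curve $C\not\simeq\PP^1$ with arbitrary singularities
every nontrivial t-structure on $D^b(\Coh C)$ is, up to shift, a tilt of the standard one. The
classification extends to a large class of reducible curves, where perverse coherent sheaves
appear. As an application we show that for such a curve, if it is singular, the category of
perfect complexes has no nontrivial t-structures.}\end{center}

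\section{Introduction}

The t-structures on the derived category of a smooth projective curve of positive genus are
governed by torsion pairs in the category of coherent sheaves. This goes back to A.~Gorodentsev,
S.~Kuleshov and A.~Rudakov \cite{GKR}. They showed that if $A\to E\to B$ is a distinguished
triangle, $E$ is a sheaf and $\Hom^{\le0}(A,B)=0$, then $A$ and $B$ are sheaves. I.~Burban and
B.~Kreu\ss ler \cite{BK} described the t-structures for the nodal and the cuspidal cubic. As far
as we know, the classification problem has remained open for singular integral curves of
arithmetic genus at least two.

The known arguments depend on special features of these two cases. On a smooth curve every complex
is the sum of its cohomology sheaves and Serre duality holds for all objects. A cubic is
Gorenstein and has many autoequivalences. A general singular curve has none of these properties.
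Moreover, if its normalization is $\PP^1$, then a skyscraper sheaf fits into the direct image of
the triangle $\OO(1)\to k(x)\to\OO[1]$, which is responsible for additional t-structures on
$\PP^1$. It has to be shown that a singular point of any type destroys them.

In this paper we solve the problem for all integral curves, in any characteristic and without
assuming that the t-structure is bounded. We work over an algebraically closed field $k$. A
\emph{curve} is a connected reduced projective $k$-scheme of dimension one. We call an
irreducible component $Z$ of a curve $C$ \emph{line-like} if its normalization is a bijective map
$\PP^1\to Z$ and every singular point of $Z$ lies on another component of $C$. If $C$ is integral
or nodal, this means simply that $Z\simeq\PP^1$.

Our main result (Theorem \ref{main}) concerns a curve without line-like components. Every
nontrivial t-structure on $D^b(\Coh C)$ is then given by an integer function on the closed points
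and a torsion pair in the corresponding category of perverse coherent sheaves. For an integral
curve $C\not\simeq\PP^1$ one obtains exactly the shifted tilts of $\Coh C$
(Corollary \ref{integral}).

Section \ref{examples} contains the construction of these t-structures, and Section \ref{local}
the necessary commutative algebra.

In Section \ref{triangles} we study, as in \cite{GKR}, triangles whose outer terms have no
morphisms of nonpositive degree. In place of Serre duality we use the sheaf of endomorphisms of an
outer term. The vanishing of its first cohomology forces certain direct summands to appear at a
singular point, and these summands have forbidden extensions.

The classification is proved in Section \ref{classification}. There we also show that if $C$ is
singular and has no line-like components, then $\Perf C$ has only the two trivial t-structures.
The absence of \emph{bounded} t-structures on $\Perf C$ is a special case of a theorem of
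A.~Neeman \cite{Ne}.

Section \ref{stability} gives the consequences for stability data. In Section \ref{line} we show
that the classification fails whenever $C$ has a component isomorphic to $\PP^1$. Thus our
hypothesis is necessary and sufficient for integral curves and for nodal curves. One class of
reducible curves remains undecided (Remark \ref{gap}).

\section{Definitions and basic examples}\label{examples}

We write $\Hom^i(A,B)=\Hom(A,B[i])$ and denote by $k(x)$ the skyscraper sheaf of a closed point
$x$. The \emph{torsion} of a sheaf or a module is its largest subobject of finite length.

For a t-structure $(D^{\le0},D^{\ge0})$ put $D^{\le n}=D^{\le0}[-n]$ and
$D^{\ge n}=D^{\ge0}[-n]$. Each object $X$ has a \emph{truncation triangle} $A\to X\to B$ with
$A\in D^{\le0}$ and $B\in D^{\ge1}$. The t-structure is \emph{trivial} if $D^{\le0}=0$ or
$D^{\ge0}=0$.

We use two known constructions. The first is tilting, see \cite[Ch.~I]{HRS} and
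\cite[Lemma 1.1.2]{Po}.

\begin{Prop}\label{tilt}
Let $(D_0^{\le0},D_0^{\ge0})$ be a bounded t-structure with heart $\A$. The t-structures
satisfying $D_0^{\le-1}\subset D^{\le0}\subset D_0^{\le0}$ are bounded, and they correspond
bijectively to the torsion pairs $(\T,\F)$ in $\A$ by the rule $\T=\A\cap D^{\le0}$,
$\F=\A\cap D^{\ge1}$. The new heart consists of the extensions of objects of $\T$ by objects of
$\F[1]$.
\end{Prop}

The second is due to P.~Deligne, see \cite[Theorem 3.10]{AB}. For a point $z\in C$ let
$H^j_z(N)$ be the local cohomology of the stalk $N_z$. At a generic point it equals $H^j(N)_z$.

\begin{Prop}\label{perverse}
Let $q$ be an integer function on all points of a curve $C$ such that
$q(\eta)\le q(x)\le q(\eta)+1$ whenever $x$ lies on the component with generic point $\eta$. Then
\begin{align*}
{}^qD^{\le0}&=\{N\mid H^j(N)_z=0\text{ for all } z \text{ and } j>q(z)\},\\
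{}^qD^{\ge0}&=\{N\mid H^j_z(N)=0\text{ for all } z \text{ and } j<q(z)\}
\end{align*}
is a bounded t-structure on $D^b(\Coh C)$.
\end{Prop}

\begin{Defn}
A level function is an integer function $p$ on the closed points of $C$ such that
$|p(x)-p(y)|\le1$ whenever $x$ and $y$ lie on a common component.
\end{Defn}

We extend a level function to the generic point $\eta$ of a component $Z$ in two ways:
\[
p^+(\eta)=\min_{x\in Z}p(x),\qquad p^-(\eta)=\max_{x\in Z}p(x)-1 .
\]
Both extensions satisfy the assumption of Proposition \ref{perverse}, and
$p^+-1\le p^-\le p^+$. Let $\Per_p$ be the heart corresponding to $p^+$. It contains all the
objects $k(x)[-p(x)]$, and $\Per_0=\Coh C$.

For example, let $C$ be a chain of elliptic curves $C_1,\dots,C_n$. Choose distinct points
$x_0,\dots,x_n$ with $x_{i-1},x_i\in C_i$. Put $p(x_i)=i$, and $p=i$ at the remaining points of
$C_i$. Then $\Per_p$ contains both $k(x_0)$ and $k(x_n)[-n]$. So for $n\ge2$ it is not a shifted
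tilt of $\Coh C$.

\section{Local properties of complexes}\label{local}

For a nonzero complex $M$ let $\sup M$ and $\inf M$ be the highest and the lowest degree of its
nonzero cohomology. If $a=\sup M$ and $b=\inf N$ are finite, then over any ring the standard
truncation triangles give $\Ext^i(M,N)=0$ for $i<b-a$ and
\begin{equation}\label{corner}
\begin{gathered}
\Ext^{b-a}(M,N)=\Hom(H^aM,H^bN),\\
\Ext^1(H^aM,H^bN)\subset\Ext^{b-a+1}(M,N).
\end{gathered}
\end{equation}

Now let $(R,\m)$ be the local ring of a closed point of a curve, or its completion. Put
$\depth N=\min\{j\mid H^j_\m(N)\ne0\}$.

\begin{Lem}\label{depth}
Let $M$ and $N$ be nonzero objects of the bounded derived category of finitely generated
$R$-modules.
\begin{enumerate}
\item If $H^j(N)$ is not of finite length, then $\depth N\le j+1$. If the lowest cohomology of $N$
has torsion, then $\depth N=\inf N$; otherwise $\depth N=\inf N+1$.
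\item If all modules $\Ext^i(M,N)$ have finite length, then $\Ext^i(M,N)\ne0$ for
$i=\depth N-\sup M$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\dim R=1$, there are exact sequences
\[
0\To H^1_\m(H^{j-1}N)\To H^j_\m(N)\To H^0_\m(H^jN)\To0 ,
\]
and $H^1_\m$ of a finitely generated module of dimension one is nonzero. This gives the first
statement.

Under the assumption of the second one,
\[
\RHom(M,N)=\mathrm R\Gamma_\m\RHom(M,N)=\RHom(M,\mathrm R\Gamma_\m N).
\]
Put $a=\sup M$ and $d=\depth N$. By \eqref{corner} we get
$\Ext^{d-a}(M,N)=\Hom(H^aM,H^d_\m N)$. This space is nonzero, because $k$ is a quotient of
$H^aM$ and a submodule of $H^d_\m N$.
\end{proof}

The next lemma holds for singularities of every type.

\begin{Lem}\label{summand}
Let $R$ be the local ring of a singular point of an integral curve and $\bar R$ its normalization.
\begin{enumerate}
\item $\Ext^1_R(\bar R,\bar R)\ne0$.
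\item Let $M$ be a finitely generated torsion free $R$-module of rank $r>0$, and put
$\bar M=\bar RM$. If $\End_R M$ has codimension less than $r^2$ in $\End_{\bar R}\bar M$, then
$\bar R$ is a direct summand of the $R$-module $M$.
\end{enumerate}
\end{Lem}

\begin{proof}
The ring $\bar R$ is a semilocal Dedekind domain, hence a principal ideal domain.

1. The $\bar R$-module $\bar R\otimes_R\bar R$ has rank one. Its fibre at a maximal ideal is
$\bar R/\m\bar R$, which has dimension at least two by Nakayama's lemma, since $\bar R\ne R$.
So this module has torsion, and $\Ext^1_{\bar R}(\bar R\otimes_R\bar R,\bar R)\ne0$. By
\eqref{corner} the last space embeds in
$\Ext^1_{\bar R}(\bar R\otimes^{\mathbf L}_R\bar R,\bar R)=\Ext^1_R(\bar R,\bar R)$.

2. The $\bar R$-module $E=\End_{\bar R}\bar M$ is free of rank $r^2$. Let
$\lambda_1,\dots,\lambda_l$, where $l<r^2$, be $k$-linear forms on $E$ whose common kernel is
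$\End_RM$. The largest $\bar R$-submodule of $\End_RM$ is
\[
E_0=\{e\in E\mid\lambda_i(fe)=0\text{ for all } i \text{ and all } f\in\bar R\}.
\]
It contains $\mathfrak cE$, where $\mathfrak c$ is the conductor, so $E/E_0$ has finite length. By
the formula above, the $k$-dual of $E/E_0$ is generated over $\bar R$ by
$\lambda_1,\dots,\lambda_l$. A finite length $\bar R$-module is isomorphic to its $k$-dual.
Therefore $E/E_0$ has fewer than $r^2$ generators. By the theorem on invariant factors, $E_0$
contains an element $e$ of some basis of $E$.

The entries of the matrix of $e$ generate the unit ideal. Hence $e(\bar M)$ contains a vector $v$
of some basis of $\bar M$. Since $\bar Re\subset\End_RM$, we have $e(\bar M)\subset M$. Thus
$\bar Rv\subset M$, and the projection $\bar M\to\bar Rv$ splits this inclusion.
\end{proof}

\section{Orthogonal triangles}\label{triangles}

We call a distinguished triangle $A\to X\to B$ in $D^b(\Coh C)$ \emph{orthogonal} if
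$\Hom^i(A,B)=0$ for all $i\le0$. Truncation triangles are orthogonal.

\begin{Thm}\label{orth}
Suppose that $C$ has no line-like components. If in an orthogonal triangle $A\to X\to B$ the
support of $X$ is a finite set of smooth points, then $A$ and $B$ have finite support.
\end{Thm}

\begin{proof}
The sheaves $\sExt^i(A,B)$ are coherent. As $\dim C=1$, the local-to-global spectral sequence
reduces to exact sequences
\[
0\To H^1(C,\sExt^{i-1}(A,B))\To\Hom^i(A,B)\To H^0(C,\sExt^i(A,B))\To0 .
\]
Hence $H^1(C,\sExt^{-1}(A,B))=0$, and the sheaves $\sExt^i(A,B)$ with $i\le0$ are torsion free.
The morphism $B[-1]\to A$ induces maps
\[
\sExt^{i-1}(A,B)\To\sExt^i(A,A)
\]
which are isomorphisms outside $\Supp X$. On a curve, a map of sheaves whose cokernel has finite
support is surjective on $H^1$. So the complex $N=A$ satisfies the assumptions of the following
lemma.

\begin{Lem}\label{rigid}
Suppose that $C$ has no line-like components and that $N\in D^b(\Coh C)$ has the properties
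\begin{enumerate}
\item[(a)] $H^1(C,\sExt^0(N,N))=0$;
\item[(b)] for every singular point $x$ of $C$ and every $i\le1$ the module $\Ext^i(N_x,N_x)$ is
torsion free.
\end{enumerate}
Then $N$ has finite support.
\end{Lem}

By the lemma $A$ has finite support, and then so has $B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
The assumptions and the conclusion are unchanged when $k$ is replaced by a larger algebraically
closed field. So we may take $k$ uncountable. Let $Y$ be the union of the components of $C$
contained in $\Supp N$, and suppose that $Y\ne\varnothing$.

Let $\nu:\tilde C\to C$ be the normalization. Consider the vector bundles
$V_j=\nu^*H^j(N)/\text{torsion}$ and the sheaf of algebras
\[
\M=\nu_*\bigoplus_j\sEnd V_j .
\]
The action on cohomology gives a homomorphism $\sExt^0(N,N)\to\M$. It is an isomorphism at the
generic points, whose local rings are fields. Hence its image $\A$ has finite colength in $\M$.
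By (a) we have $H^1(C,\A)=0$.

\smallskip\noindent\emph{Step 1. Every component $Z\subset Y$ is rational.}

Put $F_j=(H^j(N)\otimes\OO_Z)/\text{torsion}$, and take any $j$ for which the rank $r$ of $F_j$ is
positive. Let $\tilde Z$ be the normalization of $Z$ and $g$ its genus. The sheaf $\sEnd F_j$ has
a finite colength $\delta$ in $\nu_*\sEnd(V_j|_{\tilde Z})$, and it contains the projection of
$\A$ to this factor of $\M$. Therefore $H^1(Z,\sEnd F_j)=0$, and
\[
1\le\chi(\sEnd F_j)=r^2(1-g)-\delta .
\]
We conclude that $g=0$ and $\delta<r^2$. By Lemma \ref{summand} this also shows:
\begin{quote}
$(*)$\quad if $F_j\ne0$ and $x$ is a singular point of $Z$, then the normalization of $\OO_{Z,x}$
is a direct summand of $(F_j)_x$.
\end{quote}

\noindent\emph{Step 2. Every singular point of a component $Z\subset Y$ lies on another component
of $C$.}

Suppose that a singular point $x$ lies on $Z$ only. Then $R=\OO_{C,x}=\OO_{Z,x}$ is a domain. Put
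\[
a=\sup N_x,\qquad b=\inf N_x,\qquad F=H^a(N_x),\qquad G=H^b(N_x).
\]
Since $b-a+1\le1$, it follows from (b) and \eqref{corner} that $\Hom_R(F,G)$ and $\Ext^1_R(F,G)$
are torsion free. If $G$ had torsion, a nonzero composition $F\to k\to G$ would be a torsion
element of the first module. So $G$ is torsion free and equals $(F_b)_x$. The second module has
finite length, whence
\[
\Ext^1_R(F,G)=0 .
\]
As $\depth G=1$, Lemma \ref{depth} shows that $F$ is not of finite length. Thus
$F/\text{torsion}=(F_a)_x$ is nonzero. There are no nonzero maps from the torsion of $F$ to $G$, so
\[
\Ext^1_R\bigl((F_a)_x,(F_b)_x\bigr)\subset\Ext^1_R(F,G)=0 .
\]
By $(*)$ the left hand side contains $\Ext^1_R(\bar R,\bar R)$. This contradicts
Lemma \ref{summand}.

\smallskip
Since no component is line-like, Steps 1 and 2 imply that for every $Z\subset Y$ the map
$\tilde Z\to Z$ identifies two points. We shall use this to split $N$ locally. The argument is a
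form of the rigidity under twisting by line bundles of degree zero that is used in \cite{Po, KO}.

\smallskip\noindent\emph{Step 3. Construction of local endomorphisms.}

Let $S$ be a finite set containing the singular points of $C$ and the support of $\M/\A$. Choose
an ideal $\I\subset\OO_C$ with zero set $S$ such that $\I\M\subset\A$. Consider the finite
dimensional algebras
\[
P=H^0(C,\A/\I\M)\ \subset\ \Lambda=H^0(C,\M/\I\M),\qquad Q=H^0(C,\M).
\]
The equality $H^1(C,\A)=0$ implies that $P\oplus Q\to\Lambda$ is onto. Hence the morphism
\[
P^\times\times Q^\times\To\Lambda^\times,\qquad (s,h)\longmapsto sh^{-1},
\]
is smooth at $(1,1)$, and its image contains an open neighbourhood $U$ of $1$.

The algebra $\Lambda$ is a product of algebras indexed by the points $\beta\in\nu^{-1}(S)$. So
every collection $u=(u_\beta)$ of nonzero scalars defines a central unit of $\Lambda$. The
collections whose unit lies in $U$ form a nonempty open subset of a torus. Since $k$ is
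uncountable, we can choose $u$ in this subset so that no ratio $u_\beta/u_{\beta'}$ with
$\beta\ne\beta'$ is a root of unity. Then $uh\in P$ for some $h\in Q^\times$.

On each component $\tilde Z$ of $\tilde C$ the automorphism $h$ of $\bigoplus V_j$ has constant
characteristic polynomial. Denote its set of eigenvalues by $\Sigma_Z\subset k^\times$. This set
is nonempty exactly when $Z\subset Y$. For $\beta\in\tilde Z$ write $\Sigma_\beta=\Sigma_Z$.

Let $x\in S$, let $\hat R$ be the completion of $\OO_{C,x}$, and put $\hat N=N_x\otimes\hat R$.
The minimal primes of the reduced ring $\hat R$ correspond to the points $\beta\in\nu^{-1}(x)$.
Let $K_\beta$ be their residue fields. Since $uh\in P$ and $\I\M\subset\A$, the element
$(u_\beta h)_\beta$ of the completion of $\M_x$ belongs to the completion of $\A_x$. So it is
induced by some $\varphi\in\End_{\hat R}(\hat N)$. The set of eigenvalues of $\varphi$ on the
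cohomology of $\hat N\otimes K_\beta$ is $u_\beta\Sigma_\beta$.

The commutative $\hat R$-algebra $\hat R[\varphi]$ is finite, hence a product of local rings. They
are indexed by the residues $\lambda\in k$ of $\varphi$. Splitting the corresponding idempotents,
we obtain
\[
\hat N=\bigoplus_\lambda N_\lambda ,
\]
where $\varphi-\mu$ is invertible on $N_\lambda$ for all $\mu\in k\setminus\{\lambda\}$.
Consequently
\begin{equation}\label{branches}
N_\lambda\otimes K_\beta\ne0\quad\Longleftrightarrow\quad\lambda\in u_\beta\Sigma_\beta .
\end{equation}

\noindent\emph{Step 4. Two summands without a common branch.}

By the choice of $u$ there is a homomorphism $v:k^\times\to\QQ$ such that the numbers
$v(u_\beta)$ are pairwise distinct. Take a component $Z\subset Y$ for which
\[
w=\max v(\Sigma_Z)-\min v(\Sigma_Z)
\]
is largest, and $c_1,c_2\in\Sigma_Z$ with $v(c_1)-v(c_2)=w$. Let $\beta_1\ne\beta_2$ be points of
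$\tilde Z$ over the same point $x$, numbered so that $v(u_{\beta_1})>v(u_{\beta_2})$. The point
$x$ is singular, and we apply Step 3 to it. Put $\lambda=u_{\beta_1}c_1$ and $\mu=u_{\beta_2}c_2$.

By \eqref{branches} the complexes $N_\lambda$ and $N_\mu$ are nonzero. Since
$v(\lambda)-v(\mu)>w$, no set $u_\beta\Sigma_\beta$ contains both $\lambda$ and $\mu$. So the
supports of $N_\lambda$ and $N_\mu$ meet only at the closed point, and all $\Ext$ modules between
them have finite length. By Lemma \ref{depth} we get $\Ext^i(N_\lambda,N_\mu)\ne0$ and
$\Ext^{i'}(N_\mu,N_\lambda)\ne0$ for
\[
i=\depth N_\mu-\sup N_\lambda,\qquad i'=\depth N_\lambda-\sup N_\mu .
\]
The same lemma gives $\depth\le\sup+1$ for each of the two complexes. Hence $i+i'\le2$, and one
of $i$, $i'$ is at most $1$. In this degree $\Ext^\bullet(\hat N,\hat N)$ has a nonzero direct
summand of finite length. Completion does not change the torsion of a module, so this contradicts
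(b). Thus $Y=\varnothing$.
\end{proof}

\section{Classification of t-structures}\label{classification}

In this section $C$ is a curve without line-like components.

\subsection{The level function of a t-structure}

Let $\D$ be either $D^b(\Coh C)$ or $\Perf C$. In both cases $\D$ contains $\OO_C$. For each
closed point $x$ it also contains a nonzero sheaf $K_x$ supported at $x$, namely the quotient of
$\OO_{C,x}$ by a nonzero divisor from the maximal ideal. We fix a t-structure
$(D^{\le0},D^{\ge0})$ on $\D$.

\begin{Lem}\label{level}
For every closed point $x$ there is $p(x)\in\ZZ\cup\{\pm\infty\}$ such that
\begin{enumerate}
\item if $B\in D^{\ge1}$ and $B_x\ne0$, then $\depth B_x>p(x)$;
\item the truncation triangle of any $X\in\D$ supported at $x$ is the standard triangle
$\tau_{\le p(x)}X\to X\to\tau_{>p(x)}X$;
\item if $A\in D^{\le0}$ and $A_x\ne0$, then $\sup A_x\le p(x)$.
\end{enumerate}
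\end{Lem}

\begin{proof}
Call $x$ good if for every $X\in\D$ supported at $x$ the outer terms of the truncation triangle
$A\to X\to B$ have finite support. In this case they are supported at $x$. Indeed, the summands
of $A$ and $B[-1]$ supported at a point $y\ne x$ are isomorphic, while $\Hom^{-1}(A,B)=0$.

We first prove the lemma for a good point. Let $p(x)$ be the supremum of the numbers $\sup A$
over all nonzero $A\in D^{\le0}$ supported at $x$, with $p(x)=-\infty$ if there are none. For such
$A$, and for $B$ as in statement 1, Lemma \ref{depth} gives $\Hom^i(A,B)\ne0$ for
$i=\depth B_x-\sup A$. So $i>0$, which proves statement 1.

It follows that in the truncation triangle of an object supported at $x$ the cohomology of $A$
lies in degrees $\le p(x)$ and that of $B$ in degrees $>p(x)$. This is statement 2.

In particular $K_x[-j]\in D^{\ge1}$ for $j>p(x)$. If $A$ is as in statement 3 and $a=\sup A_x$,
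then $\Hom(A,K_x[-a])\ne0$ by Lemma \ref{depth}. Hence $a\le p(x)$.

It remains to show that all points are good. Smooth points are good by Theorem \ref{orth}. Let
$x$ be singular, and let $A\to X\to B$ be a truncation triangle with $X$ supported at $x$.
Suppose that $H^j(A)_\eta\ne0$ at the generic point $\eta$ of a component $Z$. Then
$H^{j-1}(B)_\eta\ne0$ as well. For a smooth point $y$ of $C$ lying on $Z$ we obtain
\[
j\le\sup A_y\le p(y)<\depth B_y\le j ,
\]
which is impossible. So $A$ has finite support, and then so has $B$.
\end{proof}

\begin{Prop}\label{finite}
If the t-structure is nontrivial, then $p$ takes finite values and is a level function.
\end{Prop}

\begin{proof}
Let $Z$ be a component with generic point $\eta$. Lemmas \ref{level} and \ref{depth} give
\begin{equation}\label{generic}
\begin{aligned}
A\in D^{\le0},\ H^j(A)_\eta\ne0\quad&\Longrightarrow\quad p\ge j\text{ on }Z,\\
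B\in D^{\ge1},\ H^j(B)_\eta\ne0\quad&\Longrightarrow\quad p\le j\text{ on }Z.
\end{aligned}
\end{equation}
For each $j\in\ZZ$ one of these two cases occurs in the truncation triangle of $\OO_C[-j]$. So no
integer lies strictly between two values of $p$ on $Z$. As $C$ is connected, either $p$ is a
level function, or $p\equiv-\infty$, or $p\equiv+\infty$. By Lemma \ref{level} we have
$D^{\le0}=0$ in the second case and $D^{\ge1}=0$ in the third.
\end{proof}

\subsection{The bounded derived category}

\begin{Thm}\label{main}
Let $C$ be a curve without line-like components. Every nontrivial t-structure on $D^b(\Coh C)$
is bounded. Tilting gives a bijection between these t-structures and the data consisting of
\begin{enumerate}
\item a level function $p$;
\item a torsion pair $(\T,\F)$ in $\Per_p$ such that $k(x)[-p(x)]\in\T$ for all closed points $x$.
\end{enumerate}
\end{Thm}

\begin{proof}
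Given such data, the tilted heart contains the objects $k(x)[-p(x)]$. So the t-structure
determines $p$, and by Proposition \ref{tilt} it then determines the torsion pair.

Conversely, take a nontrivial t-structure and let $p$ be its level function. Using
Lemma \ref{level} at the closed points and \eqref{generic} at the generic points, we get
\[
D^{\le0}\subset{}^{p^+}\!D^{\le0},\qquad D^{\ge1}\subset{}^{p^-}\!D^{\ge1}.
\]
Pass to left orthogonals in the second inclusion and recall that $p^+-1\le p^-$. The result is
\begin{equation}\label{between}
{}^{p^+}\!D^{\le-1}\ \subset\ {}^{p^-}\!D^{\le0}\ \subset\ D^{\le0}\ \subset\ {}^{p^+}\!D^{\le0}.
\end{equation}
By Proposition \ref{tilt} the t-structure is the tilt of $\Per_p$ at a torsion pair with
$\T=\Per_p\cap D^{\le0}$. By statement 2 of Lemma \ref{level} the objects $k(x)[-p(x)]$ belong
to $\T$.
\end{proof}

\begin{Cor}\label{integral}
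Let $C\not\simeq\PP^1$ be an integral projective curve. Up to shift, every nontrivial t-structure
on $D^b(\Coh C)$ is the tilt of $\Coh C$ at a torsion pair $(\T,\F)$ of one of the two types:
\begin{enumerate}
\item $\T$ contains all torsion sheaves;
\item $\T$ consists of the torsion sheaves supported in a given nonempty proper set $W$ of closed
points.
\end{enumerate}
\end{Cor}

\begin{proof}
After a shift, either $p=0$ or the set of values of $p$ is $\{0,-1\}$. In the first case
$\Per_p=\Coh C$ and we get the first type. In the second case $p^+=p^-$, so by \eqref{between}
only one t-structure has the level function $p$. The tilt of the second type with $W=p^{-1}(0)$
has this level function.
\end{proof}

\subsection{Perfect complexes}

\begin{Thm}\label{perf}
If $C$ is a singular curve without line-like components, then every t-structure on $\Perf C$ is
trivial.
\end{Thm}

\begin{proof}
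Suppose that there is a nontrivial one, and let $x$ be a singular point. By
Proposition \ref{finite} the number $p(x)$ is finite. The Koszul complex on generators of the
maximal ideal of $\OO_{C,x}$ defines a perfect complex $X$ supported at $x$, with $\sup X=0$ and
$H^0(X)=k(x)$. By Lemma \ref{level} the last term of the truncation triangle of $X[-p(x)-1]$ is
$k(x)[-p(x)-1]$. Hence $k(x)$ is perfect and $\OO_{C,x}$ is regular, a contradiction.
\end{proof}

\section{Stability data for a singular curve}\label{stability}

The first corollary extends a statement proved in \cite{GKR} for smooth curves of positive genus.

\begin{Cor}
Let $C\not\simeq\PP^1$ be an integral projective curve. For any t-stability on $D^b(\Coh C)$ in
the sense of \cite{GKR}, and in particular for any slicing in the sense of \cite{Br}, the
Harder--Narasimhan filtration of a sheaf is a filtration by subsheaves.
\end{Cor}

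\begin{proof}
Every cut of the ordered set of slopes defines a t-structure, and every term of the filtration is
a truncation with respect to one of these t-structures \cite{GKR}. For a trivial t-structure or a
shifted tilt of $\Coh C$, the first term of the truncation triangle of a sheaf is a subsheaf.
\end{proof}

Now let $C$ have components $C_1,\dots,C_n$, and let $r_i$ denote the rank on $C_i$. By a
numerical stability condition we mean a Bridgeland stability condition whose central charge
factors through $(r_1,\dots,r_n,\chi)\in\ZZ^{n+1}$ and which has the support property for this
lattice. The central charge is a local homeomorphism from the space of such conditions to
$\Hom(\ZZ^{n+1},\CC)$, see \cite{Br, Ba}. The next statement is known for smooth curves
\cite{Br, Ma} and for integral cubics \cite{BK}.

\begin{Cor}
Let $C$ be a curve without line-like components. Up to the action of $\CC$, every numerical
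stability condition on $D^b(\Coh C)$ has heart $\Coh C$ and central charge
$-\chi+\sum z_ir_i$ with all $\Imm z_i>0$.
\end{Cor}

\begin{proof}
Let $\mathcal P$ be the slicing. Theorem \ref{main}, applied to the t-structures with
$D^{\le0}=\mathcal P(>\phi)$, shows that each $k(x)$ is semistable. These sheaves have the same
central charge, so their phases differ by even integers. A level function varies by at most one
on a component, and $C$ is connected. Hence all the phases coincide.

Acting by $\CC$, we make this phase equal to $1$ and the central charge equal to
$-\chi+\sum z_ir_i$. Then the heart $\B=\mathcal P(0,1]$ is the tilt of $\Coh C$ at a torsion pair
$(\T,\F)$, where $\F$ consists of torsion free sheaves.

A semistable object $E$ of phase in $(0,1)$ is a sheaf. Indeed, otherwise for a smooth point $y$
in the support of $H^{-1}(E)$ we would have
$0\ne\Ext^1(k(y),H^{-1}(E))\subset\Hom(k(y),E)$.

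Suppose that $\Imm z_i<0$. Then no nonzero subsheaf of $\OO_{C_i}$ lies in $\B$, so
$\OO_{C_i}\in\F$. The central charge of $\OO_{C_i}[1]\in\B$ has positive imaginary part. Hence
this object has a nonzero semistable quotient $E$ of phase in $(0,1)$. But $E$ is a sheaf, so
$\Hom(\OO_{C_i}[1],E)=0$, a contradiction.

Thus $\Imm z_i\ge0$ for all numerical stability conditions. The central charge map is open, so the
inequalities are strict. Then $F[1]\notin\B$ for any nonzero torsion free sheaf $F$. Therefore
$\F=0$ and $\B=\Coh C$.
\end{proof}

\section{Curves with a smooth rational component}\label{line}

\begin{Prop}\label{sharp}
Let a curve $C$ have a component $Z\simeq\PP^1$. Then $D^b(\Coh C)$ has a bounded t-structure
whose heart contains no shift of $k(x)$ for $x\in Z$.
\end{Prop}

\begin{proof}
If $E\in\Coh C$ is an extension of two vector bundles on $Z$, then $E$ is torsion free, while the
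product of $E$ with the ideal of $Z$ has finite support. So $E$ is a bundle on $Z$. Thus $\Ext^1$
between bundles on $Z$ is the same over $C$ and over $Z$.

For a sheaf $E$ put $E_Z=(E\otimes\OO_Z)/\text{torsion}$. Let $\F$ consist of the direct sums of
line bundles of negative degree on $Z$. Let $\T$ consist of the sheaves $E$ for which $E_Z$ has no
summand of negative degree. Then $\Hom(\T,\F)=0$. If $E'$ is the kernel of the projection of $E$
to the negative part of $E_Z$, then $E'_Z$ is the nonnegative part of $E_Z$. So $(\T,\F)$ is a
torsion pair. Let $\B$ be the tilted heart.

We claim that $\OO_Z$ is simple in $\B$. A subobject $K$ with quotient $L$ is a sheaf from $\T$,
and there is an exact sequence
\[
0\To H^{-1}(L)\To K\To\OO_Z\To H^0(L)\To0 .
\]
The image of $K$ lies in $\T$, so it is $0$ or $\OO_Z$. In the first case $K\in\T\cap\F=0$. In
the second case $K$ is a bundle on $Z$ and $0\le\deg K=\deg H^{-1}(L)$. Hence $H^{-1}(L)=0$ and
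$K=\OO_Z$.

Since $\Ext^1(\OO_Z,\OO_Z)=0$ and the spaces of morphisms are finite dimensional, the objects
$\OO_Z^{\oplus m}$ form the torsion class of a torsion pair in $\B$. The object $\OO_Z(-1)[1]$
lies in its torsion free class, because $H^1(Z,\OO_Z(-1))=0$. For the tilt of $\B$ at this pair,
\[
\OO_Z\To k(x)\To\OO_Z(-1)[1]
\]
is a truncation triangle with both outer terms nonzero.
\end{proof}

Together with Theorem \ref{main} this gives the following criterion.

\begin{Thm}
Let $C$ be an integral curve or a nodal curve. The list of Theorem \ref{main} contains all bounded
t-structures on $D^b(\Coh C)$ if and only if no component of $C$ is isomorphic to $\PP^1$.
\end{Thm}

\begin{Rem}\label{gap}
Our results say nothing about the reducible curves that have no component isomorphic to $\PP^1$
but do have a rational cuspidal component all of whose cusps lie on other components. We do not
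know whether the conclusion of Theorem \ref{main} holds for them.
\end{Rem}

\end{document}
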